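# A short proof of the optimality of the synchronous coupling for scalar SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backhoff-Veraguas, Källblad and Robinson proved that the synchronous coupling attains the adapted Wasserstein distance between the laws of two scalar SDEs, assuming continuous coefficients of linear growth and pathwise uniqueness. We give a short proof under the same assumptions and for the same class of submodular costs. We show directly that the solution is an increasing functional of the driving noise, and that a common noise is optimal for any two such functionals. The proof needs no numerical scheme, no regularisation of the coefficients and no stability theorem.

## 1. Introduction

A distance between stochastic processes is useful in dynamic problems only if it accounts for what is known at each time. The adapted Wasserstein distance does so by constraining the admissible couplings, which usually makes it hard to compute. Scalar stochastic differential equations (SDEs) are an exception: Backhoff-Veraguas, Källblad and Robinson [1] showed that it is optimal to drive both equations by the same Wiener process.

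We deduce their theorem from two statements:

1. for two functionals that increase with the increments of the noise, a common Wiener process costs no more than any other pair of Wiener processes in one filtration;
2. the solution of a scalar SDE with continuous coefficients and pathwise uniqueness is such a functional.

The first statement does not involve SDEs. The second takes one application of Itô's formula to an auxiliary system.

### Bicausal transport

Let $\Omega=C([0,1],\mathbb R)$, and let $(\omega,\bar\omega)$ be the canonical process on $\Omega\times\Omega$. The natural filtration of a process $X$ is denoted by $\mathcal F^X$. The word *increasing* is meant in the weak sense, and coordinatewise on $\mathbb R^n$.

**Definition 1.1** (bicausal couplings). A coupling $\pi=\mathrm{Law}(X,\bar X)$ of probability measures $\mu,\nu$ on $\Omega$ is *causal* if
$$\mathbb P(A\mid \mathcal F^X_1)=\mathbb P(A\mid\mathcal F^X_t)\quad\text{a.s., for all } t\in[0,1],\ A\in\mathcal F^{\bar X}_t. \tag{1.1}$$
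Equivalently, $\mathcal F^X_1$ and $\mathcal F^{\bar X}_t$ are conditionally independent given $\mathcal F^X_t$. If the same holds with $X$ and $\bar X$ exchanged, then $\pi$ is *bicausal*, and we write $\pi\in\mathrm{Cpl}_{\rm bc}(\mu,\nu)$.

For $p\ge1$, the *adapted Wasserstein distance* is given by
$$\mathcal{AW}_p^p(\mu,\nu)=\inf_{\pi\in\mathrm{Cpl}_{\rm bc}(\mu,\nu)}\mathbb E^\pi\Big[\int_0^1|\omega_t-\bar\omega_t|^p\,dt\Big].\tag{1.2}$$

### The optimality theorem

Consider the equation
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0,\quad t\in[0,1].\tag{1.3}$$

**Assumption 1.2.** The functions $b\colon\mathbb R\to\mathbb R$ and $\sigma\colon\mathbb R\to[0,\infty)$ are continuous and grow at most linearly, and solutions of (1.3) are pathwise unique.

Uniqueness is required only for the given initial value. The solution is then $F(W)$ for a Borel map $F\colon\Omega\to\Omega$ (see Section 2.1), and we denote its law by $\mu$. A second set of data $(\bar b,\bar\sigma,\bar x_0)$ gives a map $\bar F$ and a law $\nu$. The *synchronous coupling* is
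$$\pi^{\rm sync}=\mathrm{Law}\big(F(W),\bar F(W)\big).$$

**Theorem 1.3** ([1, Theorem 1.3]). *Let both equations satisfy Assumption 1.2. Then $\pi^{\rm sync}$ is bicausal and is a minimiser in (1.2) for every $p\ge1$.*

The version for general costs, [1, Theorem 3.24], is contained in Theorem 3.5 below.

### Earlier proofs and related ideas

Bion-Nadal and Talay [3] treated the quadratic cost and smooth coefficients through a Hamilton–Jacobi–Bellman equation. The proof in [1] starts from the optimality of the Knothe–Rosenblatt rearrangement, which goes back to Rüschendorf [11]. It then constructs a monotone Euler scheme, proves its convergence for Lipschitz coefficients, and reaches continuous coefficients through stability results for SDEs and for optimisers. Hitz and Robinson [6] developed this method for irregular coefficients.

The closest argument to ours is that of Jiang and Lim [8], whose results also cover fractional noise and path-dependent costs. They show that Wong–Zakai approximations are increasing functions of the Brownian increments, and they deduce synchronous optimality in discrete time. Lemma 3.1 below is a form of this step. They pass to continuous time by a stability theorem for causal transport, and recover the result of [1] by a further approximation.

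Both [1] and [8] therefore obtain monotonicity from a discretisation of a regularised equation, and must then remove both approximations. We prove monotonicity for the original equation (Lemma 3.4). This property is preserved by conditioning on finitely many increments, so the only limit we take is supplied by martingale convergence. These two observations are the simplification offered here.

Several ingredients are borrowed. The ordering of Wiener paths by their increments is due to Barbato [2], who proved an FKG inequality for it and showed that solutions of SDEs with regular coefficients are increasing. Conditioning on finitely many coordinates is the usual way to extend such inequalities to infinite dimensions. Exchanging one increment at a time is Lindeberg's device. The truncation in Lemma 3.4 is modelled on the method of sub- and supersolutions for differential equations.

### Structure of the article

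Section 2 states the classical results that we use and expresses bicausal couplings in terms of the driving noises. Section 3 proves the theorem. Section 4 applies the argument to a path-dependent example from [1].

## 2. Preliminaries on SDEs and bicausal couplings

We call $c\colon\mathbb R^2\to\mathbb R$ a *submodular cost of order* $p\ge1$ if it is continuous, satisfies $|c(x,y)|\le K(1+|x|^p+|y|^p)$ for some $K$, and
$$c(x,y)+c(x',y')\le c(x,y')+c(x',y)\qquad\text{for } x\le x',\ y\le y'.\tag{2.1}$$
By convexity of $|\cdot|^p$, the function $|x-y|^p$ is such a cost.

### 2.1. Classical results

Besides basic stochastic calculus and measure theory, we use three facts. Versions of all three are also used in [1].

**(A) Skorokhod's existence theorem** ([12]; see [7] for this formulation). Let $\alpha_0,\alpha_1\colon[0,1]\times\mathbb R^d\to\mathbb R^d$ be Borel, continuous in the space variable, and of linear growth uniformly in time. Then $dZ_t=\alpha_0(t,Z_t)\,dt+\alpha_1(t,Z_t)\,dW_t$, with $W$ scalar, has a weak solution from every initial point.

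**(B) The Yamada–Watanabe theorem** ([9, Lemma 21.17], [10, Section 5.3.D]). Suppose that weak existence and pathwise uniqueness hold for (1.3). Then there is a Borel map $F\colon\Omega\to\Omega$ such that, on any filtered probability space with a Wiener process $W$, the process $F(W)$ is the a.s. unique solution of (1.3).

By (A), this applies under Assumption 1.2. Linear growth also gives $\sup_t|F_t(W)|\in L^p$ for all $p<\infty$ [10, Problem 5.3.15].

**(C) Optimality of the monotone coupling on the line** ([5]). Let $c$ be a submodular cost of order $p$, and let $U,V$ be real random variables with the same law. If $u,v\colon\mathbb R\to\mathbb R$ are increasing and $u(U),v(U)\in L^p$, then
$$\mathbb E\,c\big(u(U),v(U)\big)\le\mathbb E\,c\big(u(U),v(V)\big).$$

### 2.2. Bicausal couplings and driving noises

The next lemma is essentially [1, Proposition 2.2], and we include a full proof. The first half follows [1]. The second half is a change-of-measure argument in the spirit of Brémaud and Yor [4].

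**Lemma 2.1.** *Let both equations satisfy Assumption 1.2. Then $\pi\in\mathrm{Cpl}_{\rm bc}(\mu,\nu)$ if and only if $\pi=\mathrm{Law}(F(W),\bar F(\bar W))$ for some Wiener processes $W,\bar W$ with respect to a common filtration.*

*Proof.* For a continuous process $X$ starting at $x_0$, put
$$M_t=X_t-x_0-\int_0^tb(X_s)\,ds,\qquad N_t=M_t^2-\int_0^t\sigma(X_s)^2\,ds.$$
Suppose that $X$ is adapted to a filtration $\mathcal G$, that $M,N$ are $\mathcal G$-martingales, and that $B$ is a $\mathcal G$-Wiener process. By Lévy's characterisation,
$$W_t=\int_0^t\frac{\mathbf 1_{\{\sigma(X_s)>0\}}}{\sigma(X_s)}\,dM_s+\int_0^t\mathbf 1_{\{\sigma(X_s)=0\}}\,dB_s\tag{2.2}$$
is a $\mathcal G$-Wiener process. Since $\int\mathbf 1_{\{\sigma(X)=0\}}\,dM$ has zero quadratic variation, $M=\int\sigma(X)\,dW$. Hence $X=F(W)$ by (B).

Now let $\mathrm{Law}(X,\bar X)\in\mathrm{Cpl}_{\rm bc}(\mu,\nu)$. Take an independent Wiener process $B$, and let $\mathcal G$ be generated by $(X,\bar X,B)$. As $X$ has law $\mu$, the processes $M,N$ are $\mathcal F^X$-martingales. By causality and the independence of $B$, they are $\mathcal G$-martingales. Being continuous, they remain so after the usual augmentation of $\mathcal G$. Thus (2.2) gives a $\mathcal G$-Wiener process $W$ with $X=F(W)$. By symmetry, $\bar X=\bar F(\bar W)$ for a $\mathcal G$-Wiener process $\bar W$.

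Conversely, let $X=F(W)$ and $\bar X=\bar F(\bar W)$ for $\mathcal G$-Wiener processes $W,\bar W$, so that $M,N$ are $\mathcal G$-martingales. Fix $t$ and $A\in\mathcal F^{\bar X}_t$, and define a probability measure $\mathbb Q$ by the bounded density
$$D=\frac{1+\mathbf 1_A}{1+\mathbb P(A\mid\mathcal F^X_t)}.$$
Under $\mathbb Q$, the processes $M,N$ are still $\mathcal F^X$-martingales. This holds on $[0,t]$ because $\mathbb Q=\mathbb P$ on $\mathcal F^X_t$, and on $[t,1]$ because $D$ is $\mathcal G_t$-measurable. Adjoining an independent $B$ and applying the first paragraph, we see that $X$ has law $\mu$ under $\mathbb Q$ as well as under $\mathbb P$. Therefore $\mathbb E[D\mid\mathcal F^X_1]=1$, which is (1.1). Exchanging $X$ and $\bar X$ gives bicausality. ∎

## 3. The synchronous coupling: Monotonicity and optimality

In Sections 3.1 and 3.2, $W$ and $\bar W$ are Wiener processes with respect to a common filtration $\mathcal G$, and $c$ is a submodular cost of order $p$.

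### 3.1. Functions of finitely many increments

For $w\in\Omega$, write $\Delta_nw=(w_{k/n}-w_{(k-1)/n})_{k=1}^n$.

**Lemma 3.1.** *Let $f,g\colon\mathbb R^n\to\mathbb R$ be Borel and increasing, with $f(\Delta_nW),g(\Delta_nW)\in L^p$. Then*
$$\mathbb E\,c\big(f(\Delta_nW),g(\Delta_nW)\big)\le\mathbb E\,c\big(f(\Delta_nW),g(\Delta_n\bar W)\big).$$

*Proof.* Put $\xi=\Delta_nW$, $\eta=\Delta_n\bar W$ and
$$\zeta^k=(\eta_1,\dots,\eta_k,\xi_{k+1},\dots,\xi_n),\qquad k=0,\dots,n.$$
Each of $\xi_j,\eta_j$ is $\mathcal G_{j/n}$-measurable, is independent of $\mathcal G_{(j-1)/n}$, and has law $\mathcal N(0,1/n)$. It follows that every $\zeta^k$ has the law of $\xi$. It also follows that, for fixed $k\ge1$, each of $\xi_k,\eta_k$ has conditional law $\mathcal N(0,1/n)$ given
$$R=\big((\xi_j,\eta_j)_{j<k},\,(\xi_j)_{j>k}\big).$$
Once $R$ is fixed, there are increasing functions $u,v$ such that
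$$f(\xi)=u(\xi_k),\qquad g(\zeta^{k-1})=v(\xi_k),\qquad g(\zeta^k)=v(\eta_k).$$
Applying (C) conditionally on $R$ and taking expectations gives
$$\mathbb E\,c\big(f(\xi),g(\zeta^{k-1})\big)\le\mathbb E\,c\big(f(\xi),g(\zeta^k)\big).$$
Since $\zeta^0=\xi$ and $\zeta^n=\eta$, these $n$ inequalities prove the claim. ∎

### 3.2. Increasing Wiener functionals

Let $H_+$ be the set of increasing, piecewise linear paths $h\in\Omega$ with $h_0=0$.

**Definition 3.2** (increasing functional). A Borel map $\Phi\colon\Omega\to\mathbb R$ is an *increasing Wiener functional* if, for each $h\in H_+$, we have $\Phi(W+h)\ge\Phi(W)$ a.s.

The null set may depend on $h$, and $\Phi$ need not be continuous.

**Proposition 3.3.** *Let $\Phi,\Psi$ be increasing Wiener functionals with $\Phi(W),\Psi(W)\in L^p$. Then*
$$\mathbb E\,c\big(\Phi(W),\Psi(W)\big)\le\mathbb E\,c\big(\Phi(W),\Psi(\bar W)\big).$$

*Proof.* We first show that $\mathbb E[\Phi(W)\mid\Delta_nW]=f_n(\Delta_nW)$ for an increasing Borel function $f_n$.

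For $z\in\mathbb R^n$, let $\ell(z)$ be the path that starts at $0$, is linear between the grid points $k/n$, and has increments $z$. The process $\beta=W-\ell(\Delta_nW)$ consists of Brownian bridges and is independent of $\Delta_nW$. Hence the conditional expectation equals $\varphi(\Delta_nW)$, where
$$\varphi(z)=\mathbb E\,\Phi\big(\ell(z)+\beta\big)$$
is defined for Lebesgue-a.e. $z$ and is locally integrable. For each $a\in[0,\infty)^n$ we have $\ell(a)\in H_+$, so Definition 3.2 and Fubini's theorem give $\varphi(z+a)\ge\varphi(z)$ for a.e. $z$. Integrating this inequality over cubes shows that the Borel function
$$f_n(z)=\limsup_{j\to\infty}\int_{[0,1]^n}\varphi(z+y/j)\,dy$$
is increasing on all of $\mathbb R^n$. By Lebesgue's differentiation theorem, $f_n=\varphi$ a.e. Being increasing and a.e. finite, $f_n$ is finite everywhere.

Define $g_n$ from $\Psi$ in the same way. Along $n=2^m$, martingale convergence gives
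$$f_n(\Delta_nW)\to\Phi(W),\qquad g_n(\Delta_nW)\to\Psi(W)\qquad\text{in }L^p.$$
Since $\bar W$ has the law of $W$, also $g_n(\Delta_n\bar W)\to\Psi(\bar W)$ in $L^p$. Apply Lemma 3.1 to $f_n,g_n$ and let $m\to\infty$. On both sides, the costs converge in probability by continuity of $c$, and they are uniformly integrable by the growth bound. The inequality therefore passes to the limit. ∎

### 3.3. SDEs with continuous coefficients

Replacing $W$ by $W+h$ in (1.3) adds the non-negative drift $\sigma\dot h$, so what remains is a comparison theorem. The usual comparison theorems need a modulus of continuity for $\sigma$, which we do not have. Instead, we construct a pair of solutions that is ordered by design, and identify it by pathwise uniqueness.

**Lemma 3.4.** *Under Assumption 1.2, $F_t$ is an increasing Wiener functional for every $t\in[0,1]$.*

*Proof.* Fix $h\in H_+$. Its derivative $\dot h$ is bounded and non-negative. By (A), there is a weak solution $(X,Y,W)$ of
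$$\begin{aligned}dX_t&=b(X_t)\,dt+\sigma(X_t)\,dW_t,&X_0&=x_0,\\ dY_t&=b(X_t\vee Y_t)\,dt+\sigma(X_t\vee Y_t)\,(dW_t+\dot h_t\,dt),\qquad&Y_0&=x_0.\end{aligned}\tag{3.1}$$
Apply Itô's formula to $\theta(X-Y)$, where $\theta$ is the $C^2$ function $\theta(x)=(x\vee0)^3$. On $\{X\le Y\}$, both $\theta'(X-Y)$ and $\theta''(X-Y)$ vanish. On $\{X>Y\}$ we have $X\vee Y=X$, so the coefficients of the two equations agree apart from the term with $\dot h$. Thus
$$\theta(X_t-Y_t)=-\int_0^t\theta'(X_s-Y_s)\,\sigma(X_s)\,\dot h_s\,ds\le0,$$
and so $X\le Y$ on $[0,1]$ a.s.

Consequently $X\vee Y=Y$, and (3.1) says that $Y$ solves (1.3) driven by $W+h$. By Girsanov's theorem, $W+h$ is a Wiener process in the same filtration under an equivalent measure. This change of measure preserves null sets and stochastic integrals. Applying (B) under each of the two measures gives
$$F(W)=X\le Y=F(W+h)\quad\text{a.s.}$$
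The inequality between the outer terms depends only on the law of $W$, so it holds for every Wiener process. ∎

**Theorem 3.5.** *Let both equations satisfy Assumption 1.2, and let $c$ be a submodular cost of some order $p\ge1$. Then $\pi^{\rm sync}\in\mathrm{Cpl}_{\rm bc}(\mu,\nu)$, and*
$$\mathbb E^{\pi^{\rm sync}}\big[c(\omega_t,\bar\omega_t)\big]\le\mathbb E^{\pi}\big[c(\omega_t,\bar\omega_t)\big]\qquad\text{for all }\pi\in\mathrm{Cpl}_{\rm bc}(\mu,\nu),\ t\in[0,1].\tag{3.2}$$
*In particular, $\pi^{\rm sync}$ minimises $\mathbb E^\pi\big[\int_0^1c(\omega_t,\bar\omega_t)\,dt\big]$ over $\mathrm{Cpl}_{\rm bc}(\mu,\nu)$. If (2.1) is reversed, the same conclusions hold for the anti-synchronous coupling $\mathrm{Law}(F(W),\bar F(-W))$.*

*Proof.* By Lemma 2.1, $\pi^{\rm sync}$ is bicausal, and every bicausal $\pi$ is the law of $(F(W),\bar F(\bar W))$ for Wiener processes $W,\bar W$ in a common filtration. By Lemma 3.4 and the moment bound following (B), Proposition 3.3 applies to $\Phi=F_t$ and $\Psi=\bar F_t$. This gives (3.2). The same moment bound allows us to integrate in $t$ and use Fubini's theorem.

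Suppose that (2.1) is reversed, so that $c(x,-y)$ is a submodular cost. The process $-\bar F(-W)$ solves the equation driven by $W$ with data $(-\bar b(-\,\cdot),\bar\sigma(-\,\cdot),-\bar x_0)$, and these data satisfy Assumption 1.2. Since the reflection $\bar\omega\mapsto-\bar\omega$ preserves bicausality, the last claim follows from the first. ∎

*Proof of Theorem 1.3.* Take $c(x,y)=|x-y|^p$ in Theorem 3.5. ∎

## 4. An example

Proposition 3.3 makes no use of the Markov property. It therefore also covers the following case, for which optimality is anticipated but not proved in [1, Example 5.3].

**Example 4.1** (kinetic equations). For $b$ increasing and Lipschitz, and $w\in\Omega$, consider
$$X_t=w_t+\int_0^tb\Big(\int_0^sX_r\,dr\Big)ds.$$
The Picard iterates started from $w$ converge uniformly to the unique solution $F(w)$, and Grönwall's lemma gives $\|F(w)\|_\infty\le C(1+\|w\|_\infty)$. Each iterate is increasing in $w$ for the pointwise order. Since every $h\in H_+$ is non-negative, $F_t$ is an increasing Wiener functional.

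The proof of Lemma 2.1 applies with $\sigma=1$ and with $b(X_s)$ replaced by $b(\int_0^sX_r\,dr)$. Proposition 3.3 then shows that the synchronous coupling attains $\mathcal{AW}_p$, for every $p\ge1$, between the laws of the solutions of any two such equations driven by Wiener processes.
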